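\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\logit}{logit}

\title{The Franklin--Lewontin crystal melts in the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider an infinite, randomly mating diploid population with $n$ diallelic
loci, equally spaced on a chromosome of map length $R$. Viabilities multiply
across loci, and each locus changes the log-viability by at most $S/n$. Under
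heterozygote advantage, Franklin and Lewontin (1970) saw in simulations that
the chromosome crystallizes into complementary haplotypes. They proposed that
this structure persists as $n\to\infty$ and then depends only on $R$ and $S$.

We show that no crystal survives this limit. (i) For fixed $R,S>0$ and large
$n$, every population approaches linkage equilibrium, whatever the one-locus
viabilities are. It suffices that $R\geq C\log\log n/\log n$. (ii) For
populations which are symmetric in the two alleles, $R\geq C/\log n$ suffices.
(iii) Under heterozygote advantage with $R\leq c/\log n$, two complementary
haplotypes can dominate the population forever. Thus the critical map length
tends to zero, and in the symmetric case its exact order is $1/\log n$.
\end{abstract}

\section{Introduction}
A basic question of population genetics is whether selection on many linked
genes can be described one gene at a time. If viabilities multiply across
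loci, then independence of the loci, called linkage equilibrium, is preserved
by selection and recombination. It need not be attracting, however, as is
known from the two-locus theory of \citet{LK} and \citet{BF}. For background on
multilocus models we refer to \citet{Lyubich} and \citet{Buerger}.

In their paper \emph{Is the gene the unit of selection?}, \citet{FL} simulated
chromosomes with many loci under heterozygote advantage. The population became
dominated by a few complementary haplotypes, at recombination rates well above
the two-locus threshold. Moreover, the outcome seemed insensitive to the number
of loci once the map length and the inbreeding depression of the whole
chromosome were fixed. They therefore proposed a limiting theory in which
individual genes no longer appear. The proposal was developed by
\citet{Slatkin}, using approximations, and in Chapter~6 of \citet{Lewontin}.
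Similar blocks of complementary haplotypes are studied today under the name of
pseudo-overdominance; see \citet{AW} for simulations of their maintenance and
erosion. To our knowledge, it has remained open whether crystallized equilibria
exist at a fixed map length when the number of loci is large.

We prove that they do not. Recombination separates the outermost locus from the
rest of the chromosome, then the next one, and so on. This happens for all
multiplicative viabilities and all initial states, even if selection per locus
is much stronger than recombination between neighbors; see Theorem~\ref{T1}.
We also find the scale on which crystals do exist: the critical map length is
of order $1/\log n$ for symmetric populations; see Theorems~\ref{T2}
and~\ref{T3}. Such a slow decay is hard to tell from convergence in a
simulation.

\section{Model and results}
\subsection{Model}
We first fix notation for haplotypes and crossovers, and then give the
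dynamics.

\begin{definition}[Haplotypes, crossovers]
Let $n\geq2$, $S>0$, $0\leq R\leq n/2$, and put $s:=S/n$ and $r:=R/n$.
\begin{enumerate}
\item A \emph{haplotype} is an element $g=(g(1),\dots,g(n))$ of
$\mathcal H:=\{-1,1\}^n$. The haplotypes $\one:=(1,\dots,1)$ and $-\one$ are
called \emph{pure}.
\item \emph{Gap} $i$ lies between loci $i$ and $i+1$. A \emph{crossover
pattern} $\xi$ is a random subset of the gaps $1,\dots,n-1$, which contains
each gap independently with probability $r$.
\item Given a locus $k$, the \emph{anchor}, the gamete $\Gamma_k(g,h,\xi)$
takes locus $i$ from $g$ if the number of crossovers between $i$ and $k$ is
even, and from $h$ otherwise.
\end{enumerate}
\end{definition}

\begin{definition}[Multiplicative selection and recombination]
Let $w_i:\{-1,1\}^2\to[e^{-s},1]$ satisfy $w_i(a,b)=w_i(b,a)$, and set
$w(g,h):=\prod_{i=1}^nw_i(g(i),h(i))$. A \emph{population} is a sequence of
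probability distributions on $\mathcal H$ with $p_{t+1}=\Phi(p_t)$, where
\begin{equation}\label{eq:dyn}
\Phi(p)(g'):=\frac{\sum_{g,h}p(g)p(h)w(g,h)\,
\mathbf P(\Gamma_k(g,h,\xi)=g')}{\sum_{g,h}p(g)p(h)w(g,h)}.
\end{equation}
We write $\bar w_t$ for the denominator at $p=p_t$. The population is
\emph{polymorphic} if both alleles are present at every locus at time $0$. It
is \emph{symmetric} if $w_i(1,1)=w_i(-1,-1)$ for all $i$ and $p_0(g)=p_0(-g)$
for all $g$. The \emph{Franklin--Lewontin model} is the case
\[
w_i(1,1)=w_i(-1,-1)=e^{-s},\qquad w_i(1,-1)=1,\qquad i=1,\dots,n.
\]
\end{definition}

\begin{remark}[Basic observations]\label{rem:basic}
\begin{enumerate}
\item The map $\Phi$ does not depend on $k$, since for given $\xi$ a change of
anchor at most exchanges $g$ and $h$.
\item A symmetric population satisfies $p_t(g)=p_t(-g)$ for all $t$.
\item If $R>0$ and the population is polymorphic, then $p_t$ is strictly
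positive for $t\geq n-1$. Indeed, by induction all allele combinations on the
first $i$ loci are present from time $i-1$ on.
\end{enumerate}
\end{remark}

\subsection{Results}
Theorems~\ref{T1} and~\ref{T2} give global convergence to linkage equilibrium.
They rest on a duality along lines of descent, developed in
Section~\ref{S:prep}, and are proved in Section~\ref{S:12}. Theorem~\ref{T3}
is the converse. Its proof, in Section~\ref{S:3}, counts the places where a
haplotype changes sign.

\begin{theorem}[Global convergence to linkage equilibrium]\label{T1}
For every $A\geq1$ there are $C_0$ and $n_0$ such that the following holds
whenever $n\geq n_0$, $S\leq A$ and
\[
C_0\frac{\log\log n}{\log n}\leq R\leq A .
\]
\begin{enumerate}
\item For every population, with one-locus marginals $p_{t,i}$,
\[
\max_{g\in\mathcal H}\Big|p_t(g)-\prod_{i=1}^np_{t,i}(g(i))\Big|
\xrightarrow{t\to\infty}0 .
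\]
\item In the Franklin--Lewontin model, every polymorphic population converges
to the uniform distribution on $\mathcal H$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Symmetric populations]\label{T2}
For symmetric populations, Theorem~\ref{T1} holds with the weaker condition
$C_0/\log n\leq R\leq A$.
\end{theorem}

\begin{theorem}[Crystals on short chromosomes]\label{T3}
Consider the Franklin--Lewontin model. For all $S,\varepsilon>0$ there is
$c_0>0$ such that the following holds whenever $n\geq2$ and
$R\leq c_0/\log n$.
\begin{enumerate}
\item If $p_0(\one),p_0(-\one)\geq\frac12-c_0n^{-2}$, then
$p_t(\one),p_t(-\one)\geq\frac12-\varepsilon$ for all $t$.
\item There is a symmetric equilibrium $p=\Phi(p)$ with
$p(\one)=p(-\one)>\frac12-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}[The proposal of Franklin and Lewontin]
The proposal was not phrased as a mathematical statement. At the least, it
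asserts that for some fixed $R,S>0$ there are polymorphic equilibria whose mean
squared correlation between loci stays away from zero as $n\to\infty$.
Theorem~\ref{T1} refutes this for all $R,S>0$. For large $n$ the uniform
distribution is the only polymorphic equilibrium, and cycles or other
non-stationary behavior cannot maintain correlations either.

Define the critical map length as the supremum of all $R\leq A$ for which some
polymorphic population in the Franklin--Lewontin model does not approach
linkage equilibrium. It is $(\log n)^{-1+o(1)}$ by Theorems~\ref{T1}
and~\ref{T3}. If only symmetric populations are admitted, its exact order is
$1/\log n$.
\end{remark}

\begin{remark}[Connections to earlier results]
\begin{enumerate}
\item For two loci in the Franklin--Lewontin model, the uniform distribution is
unstable if $r<(1-e^{-s})^2/4$; see \citet{LK} and \citet{BF}. Local stability
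for many loci was studied by \citet{Roux} and \citet{KL}. Local results cannot
decide our question, since stable equilibria with and without linkage
disequilibrium may coexist \citep{FF,KF}.
\item Global convergence is known for additive viabilities
\citep{Lyubich}. It is also known, for a fixed number of loci and under a
non-degeneracy condition, if selection or epistasis is sufficiently weak
relative to recombination \citep{NHB}. In Theorems~\ref{T1} and~\ref{T2} the
ratio $s/r$ may tend to infinity, and selection on the whole chromosome is not
weak.
\item For fixed $n$, polymorphisms at sufficiently small $R$ can be obtained by
the perturbation method of \citet{KM}. The point of Theorem~\ref{T3} is the
range $r\leq c_0/(n\log n)$, to be compared with the two-locus threshold of
order $n^{-2}$.
\end{enumerate}
\end{remark}

\begin{remark}[Why a logarithm appears]
The following heuristic guides the proofs. A crossover in gap $j$, which
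occurred $a$ generations ago, has exposed $j$ foreign loci to selection for $a$
generations. Selection can hardly have removed it if $saj\leq1$. Along a line
of descent, the expected number of crossovers in this hyperbolic region is of
order $(r/s)\log n$. Once this number is large, the first locus forgets the
rest of the chromosome.
\end{remark}

\begin{remark}[Limitations]
Our constants are far from optimal, and we make no claim about the values of
$n$ which have been simulated. The results concern $t\to\infty$ at fixed $n$,
so they do not exclude long-lived transient crystals. We do not know whether
the factor $\log\log n$ in Theorem~\ref{T1} can be removed.
\end{remark}

\section{Preparation}\label{S:prep}
For a function $F$ on $\mathcal H$, write $p(F):=\sum_gp(g)F(g)$. If $F\geq0$
and $p(F)>0$, let $p^F(g):=p(g)F(g)/p(F)$. We denote by $L_i(F)$ the smallest
$L\in[0,\infty]$ such that changing the allele at locus $i$ multiplies $F$ by
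at most $e^L$. Thus $L_i(F)=\infty$ if such a change can turn a zero of $F$
into a positive value. We use the convention $\infty\cdot0=0$.

\subsection{A duality along lines of descent}
We express $p_t$ through a single weighted line of descent. This is a
many-to-one formula as for multitype branching processes; see \citet{GB}. For
the backward treatment of recombination without selection, see \citet{BB}.

\begin{definition}[Lineage]
Fix an anchor $k$ and times $t_0\leq t$. Under $\mathbf P$, let
$G_{t_0}\sim p_{t_0}$, the \emph{partners} $H_u\sim p_u$ and the crossover
patterns $\xi_u$, $t_0\leq u<t$, be independent. Write $\xi=(\xi_u)_u$ and put
\[
G_{u+1}:=\Gamma_k(G_u,H_u,\xi_u),\qquad
M_{u,v}:=\prod_{a=u}^{v-1}\frac{w(G_a,H_a)}{\bar w_a}.
\]
Let $\Q^F_{t_0,t}$ be the probability measure with density proportional to
$F(G_t)M_{t_0,t}$. We use the same symbol for its expectation, and omit $F$ if
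$F=1$.

We call $G_{t_0}$ and the partners the \emph{donors}. Given $\xi$, each allele
$G_v(i)$ or $H_v(i)$ is a copy from exactly one donor, which is said to
\emph{supply} it. Let $N_i(D)$ be the number of entries among
$G_v(i),H_v(i)$, $t_0\leq v<t$, which are supplied by $D$. Clearly,
\begin{equation}\label{eq:N}
N_i(D)\leq t-t_0,\qquad \sum_DN_i(D)=2(t-t_0).
\end{equation}
\end{definition}

\begin{lemma}[Duality]\label{l:dual}
\begin{enumerate}
\item We have $p_t(F)=\E[F(G_t)M_{t_0,t}]$. Under $\Q^F_{t_0,t}$, the part of
the lineage from time $u$ on has law $\Q^F_{u,t}$.
\item Let $D$ be a donor of generation $u$. Fix $\xi$ and all other donors, and
let $F_D(h)$ be the value of $F(G_t)M_{t_0,t}$ when $D=h$. Then the conditional
law of $D$ under $\Q^F_{t_0,t}$ is $p_u^{F_D}$, and
\begin{equation}\label{eq:L}
L_i(F_D)\leq L_i(F)\,1_{\{D\text{ supplies }G_t(i)\}}+sN_i(D).
\end{equation}
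\end{enumerate}
\end{lemma}

\begin{proof}
For $t=t_0+1$ the first formula is \eqref{eq:dyn}. Part~1 follows by induction
and the Markov property. The conditional law in part~2 comes from the
independence of the donors under $\mathbf P$. A change of $D$ at locus $i$
affects $N_i(D)$ factors $w_i$, each by a factor of at most $e^s$. It affects
$F(G_t)$ only if $D$ supplies $G_t(i)$.
\end{proof}

If $F(g)=\exp\sum_iz_ig(i)$, so that $p_t(F)$ is a generating function, then
$F_D$ has the same form up to a constant. Backward in time, the argument $z$
drifts by selection and is cut off at crossovers. We will control this motion
through the classes
\[
\mathcal F(j,q):=\Big\{F\geq0,\ F\not\equiv0:\ \max_{i\leq j}L_i(F)\leq\frac1j,
\quad\sum_{i=1}^n\min(L_i(F),1)\leq q\Big\}.
\]
They contain $F=1$, and they grow as $j$ decreases or $q$ increases.

For the rest of this section and in Section~\ref{S:12}, $A$ is an integer,
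$S,R\leq A$, $C_0\geq 1$, and $n$ is large. The constants $c,c_1,c_2,\dots>0$
and those in $O(\cdot)$ depend only on $A$. Until
Section~\ref{ss:end} we assume that $p_0$ is strictly positive, and hence so is
every $p_t$. Let $j_0$ be the power of two in $(n^{0.4}/2,n^{0.4}]$, and set
\[
q_0:=\Big\lfloor\frac n{100Aj_0}\Big\rfloor,\qquad
\mathcal F_0:=\mathcal F(j_0,q_0).
\]
Note that $q_0$ is of order $n^{0.6}$.

\begin{lemma}[Most partners are mildly tilted]\label{l:mild}
Let $t-t_0\geq q_0$, and let $F$ and the anchor be arbitrary. There is a set of
$O(n^{-0.2}(t-t_0))$ generations, determined by $\xi$, such that
$F_{H_u}\in\mathcal F_0$ for all other $u\in[t_0,t)$.
\end{lemma}

\begin{proof}
We exclude $u$ in three cases and count them by \eqref{eq:N}. First, $H_u$
supplies one of $G_t(1),\dots,G_t(j_0)$; this happens at most $j_0$ times.
Second, $sN_i(H_u)>1/j_0$ for some $i\leq j_0$; this happens at most
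$2sj_0^2(t-t_0)$ times. Third, the number of alleles of $G_t$ supplied by
$H_u$, plus $s\sum_iN_i(H_u)$, exceeds $q_0$; this happens at most
$(n+2A(t-t_0))/q_0$ times. All three bounds have the required order. For the
remaining $u$, the claim follows from \eqref{eq:L}.
\end{proof}

\subsection{Loss of memory at the end of the chromosome}
Fix a locus $k$, called the \emph{marker}. At time $0$ give each haplotype a
mark, equal to the haplotype itself. Marks are inherited together with locus
$k$, and neither $w$ nor any of our functions $F$ depends on them.
Lemma~\ref{l:dual} holds for marked haplotypes, with the same proof and for any
anchor. Let $\nu_t^F$ be the law of the mark under $p_t^F$. Equivalently,
$\nu_t^F$ is the law of $G_0$ under $\Q^F_{0,t}$ with anchor $k$. With the
total variation distance normalized to be at most $1$, put
\[
\Theta_t(j,q):=\sup\big\{\|\nu_u^F-\nu_{u'}^{F'}\|:\
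(t-q)^+\leq u,u'\leq t,\ F,F'\in\mathcal F(j,q)\big\}.
\]
Finally, let $\theta_i(a):=\log(w_i(1,a)/w_i(-1,a))$, so that
$|\theta_i|\leq s$. The next lemma is a Doeblin-type minorization on a single
scale.

\begin{lemma}[Contraction on one scale]\label{l:step}
Let $j\leq j_0$ be a multiple of $8$, let $10rjq\leq1$ and $t\geq10q$, and let
the marker satisfy $k\leq j/2$. For $t-q\leq t'\leq t$ and
$F\in\mathcal F(j,q)$, consider $\Q:=\Q^F_{t-10q,t'}$ with anchor $j$, and the
event
\[
\Omega:=\Big\{\Big|\sum_{v\in I}\theta_i(H_v(i))\Big|\leq\frac1j
\text{ for all $i\leq j$ and all intervals }I\subseteq[t-10q,t')\Big\}.
\]
If $\Q(\Omega^c)\leq\eta$ for all such $t'$ and $F$, then, for some
$c\in(0,1)$,
\[
\Theta_t(j,q)\leq(1-c\,rjq)\,\Theta_t(j/8,22Aq)+14\eta .
\]
\end{lemma}

\begin{proof}
We may assume $\eta\leq1/14$. Let $\mathcal C$ be the convex hull of the laws
appearing in $\Theta_t(j/8,22Aq)$. Its diameter is $\Theta_t(j/8,22Aq)$. Fix
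$t'$ and $F$. Split $\xi$ into the crossovers $\xi^-$ in gaps $<j$ and the
crossovers $\xi^+$ in gaps $\geq j$. They govern the inheritance of the loci
$<j$ and $\geq j$, respectively.

\emph{Step 1: light generations.} Let $U:=\{t-10q,\dots,t-q-1\}$. Call $u\in U$
\emph{light} if
\[
\sum_{i\geq j}L_i(F)1_{\{H_u\text{ supplies }G_{t'}(i)\}}<1
\qquad\text{and}\qquad s\sum_{i\geq j}N_i(H_u)\leq20A .
\]
This depends only on $\xi^+$. The first condition fails at most $q$ times since
$F\in\mathcal F(j,q)$, and the second at most $q$ times by \eqref{eq:N}. So at
least $7q$ of the $9q$ elements of $U$ are light.

\emph{Step 2: inserting a crossover.} Let $E_u$ be the event that $\xi^-$
consists of a single crossover, in generation $u$ and in one of the gaps
$j/2,\dots,j-1$. Condition on $\xi^+$ and all donors, and suppose that $\Omega$
holds. Let $Z$ be the ratio of the weight $F(G_{t'})M_{t-10q,t'}$ to its value
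at $\xi^-=\emptyset$. For $i<j$, the sequence $v\mapsto G_v(i)$ has at most
$|\xi^-|+1$ intervals of constancy. On $\Omega$, locus $i$ therefore
contributes at most $(|\xi^-|+1)/j$ to $|\log Z|$ through $M$, and at most
$1/j$ through $F$. Hence $|\log Z|\leq|\xi^-|+2$.

Under $\mathbf P$, the variable $|\xi^-|$ is binomial with mean at most $1$.
So $\E[e^{|\xi^-|}]\leq e^{e-1}$ and
$\mathbf P(E_u)\geq\frac{rj}2(1-r)^{10jq}\geq rj/8$. It follows that
\begin{equation}\label{eq:insert}
\Q(E_u\mid\xi^+,\text{donors})\geq c_1rj\qquad\text{on }\Omega,\quad u\in U.
\end{equation}

\emph{Step 3: resampling the donor of the mark.} Let $D$ be the donor which
supplies $G_{t'}(k)$, and let $u(D)$ be its generation. Which donor this is
depends only on $\xi$. By Lemma~\ref{l:dual},
\begin{equation}\label{eq:mix}
\nu^F_{t'}=\Q\big[\nu^{F_D}_{u(D)}\big],\qquad
\sum_i\min(L_i(F_D),1)\leq q+10Aq\leq11Aq .
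\end{equation}
The times $v$ at which $D$ supplies $G_v(i)$ form an interval, which does not
contain $u$ if $D=H_u$. On $\Omega$ we thus have
$L_i(F_D)\leq1/j+s+1/j\leq3/j$ for $i\leq j$. In other words, $\Omega$ is
contained in $B:=\{\max_{i\leq j}L_i(F_D)\leq3/j\}$. On $B$, the law
$\nu^{F_D}_{u(D)}$ belongs to $\mathcal C$.

On $B\cap E_u\cap\{u\text{ light}\}$ we have $D=H_u$ and
$\sum_iL_i(F_D)\leq20A+4$. So $\max F_D\leq e^{20A+4}\min F_D$. The function
$\tilde F:=F_D-\frac12\min F_D$ satisfies $L_i(\tilde F)\leq2L_i(F_D)$, and
hence lies in $\mathcal F(j/8,22Aq)$. Moreover,
\[
\nu_u^{F_D}=\kappa\nu_u^1+(1-\kappa)\nu_u^{\tilde F},\qquad
\kappa=\frac{\min F_D}{2p_u(F_D)}\geq c_2 .
\]
We insert this in \eqref{eq:mix}, use \eqref{eq:insert}, and replace the
integrand on $B^c$ by an element of $\mathcal C$. Since
$\nu_u^1\in\mathcal C$, we find that $\nu^F_{t'}$ is within distance $\eta$ of
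\[
\sum_{u\in U}a_u\nu_u^1+\Big(1-\sum_{u\in U}a_u\Big)\nu,\qquad
a_u:=c_1c_2rj\,\gamma_u,\quad \gamma_u:=\Q(\Omega,\,u\text{ light}),
\]
for some $\nu\in\mathcal C$.

\emph{Step 4: overlap.} We have $0\leq\gamma_u\leq1$ and
$\sum_u\gamma_u\geq7q(1-\eta)$. If $\gamma'$ belongs to a second choice of
$(t',F)$, then $\sum_u\min(\gamma_u,\gamma_u')\geq14q(1-\eta)-9q\geq4q$. The
two mixtures therefore have a common part of mass at least $4c_1c_2rjq$, and
their normalized remainders lie in $\mathcal C$. The claim follows.
\end{proof}

\begin{proposition}[Loss of memory]\label{P:memory}
Under the assumptions of Theorem~\ref{T1} or of Theorem~\ref{T2}, with $C_0$
and $n$ large, the marker $k=2$ satisfies
\[
\Theta_t(j_0,q_0)\leq(\log n)^{-2}\qquad\text{for all }t\geq n^{0.7}.
\]
\end{proposition}

\begin{proof}
Let $\lambda\geq22A$ be a fixed power of two. Put
$m^*:=\lfloor0.05\log n/\log\lambda\rfloor$ and $j_m:=j_0\lambda^{-m}$ for
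$m\leq m^*$. These are powers of two with $j_m\geq n^{0.35}/2$. Note that
$n/(200A)\leq j_0q_0\leq n/(100A)$, and set $c_3:=c/(200A)$.

\emph{The case of Theorem~\ref{T1}.} Take $q_m:=\lambda^mq_0$. Then
$10rj_mq_m\leq1$ and $10q_ms\leq1/j_m$, so that Lemma~\ref{l:step} applies to
$(j_m,q_m)$ with $\eta=0$. It gives
$\Theta_t(j_m,q_m)\leq(1-c_3R)\Theta_t(j_{m+1},q_{m+1})$. Hence
$\Theta_t(j_0,q_0)\leq e^{-c_3Rm^*}$, which suffices if $C_0$ is large.

\emph{The case of Theorem~\ref{T2}.} Here the memory already lost makes the
sums in $\Omega$ smaller, and we can afford longer time intervals. Put
$\varepsilon_0:=1$ and
\[
b_m:=\lfloor\min(1/\varepsilon_m,A/R)\rfloor,\qquad
q_m:=b_m\lambda^mq_0,\qquad
\varepsilon_{m+1}:=(1-c_3Rb_m)\varepsilon_m .
\]
Then $1=b_0\leq b_1\leq\dots\leq A\log n$, $q_{m+1}\geq\lambda q_m$,
$10rj_mq_m\leq1$ and $2q_{m^*}\leq n^{0.7}$. We show by induction that
\begin{equation}\label{eq:boot}
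\Theta_t(j_0,q_0)\leq\varepsilon_m\Theta_t(j_m,q_m)+\frac mn
\qquad\text{for all $t\geq2q_m$ and all markers }k\leq j_m .
\end{equation}
This is trivial for $m=0$. Assume it for some $m<m^*$. The allele at the marker
is a function of the mark, and it has mean zero under $p_u$ by symmetry. Using
each $i\leq j_m$ as a marker, we obtain
\begin{equation}\label{eq:field}
\Big|\sum_gp_u^F(g)g(i)\Big|\leq2\Big(\varepsilon_m+\frac mn\Big),
\qquad F\in\mathcal F_0,\quad i\leq j_m,\quad u\geq2q_m .
\end{equation}

Let $t\geq2q_{m+1}$, and let $\Q$ be one of the measures in
Lemma~\ref{l:step} for $(j_m,q_m)$. All its generations satisfy $u\geq2q_m$.
Condition on $\xi$. By Lemmas~\ref{l:dual} and~\ref{l:mild}, for all but
$O(n^{-0.2}q_m)$ generations, the mean of $H_u(i)$ given all other donors obeys
the bound \eqref{eq:field}. So does its mean given the earlier donors only. We
apply the Azuma--Hoeffding inequality with deviation $n^{-0.2}q_m$, and take a
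union bound over $i\leq j_m$ and the intervals $I$. Outside an event of
probability at most $2n^3\exp(-n^{-0.4}q_m/80)\leq1/(14n)$, we get
\[
\Big|\sum_{v\in I}H_v(i)\Big|\leq20q_m\varepsilon_m+O(n^{-0.2}q_m)
\leq21\frac{q_m}{b_m}.
\]
Symmetry gives $\theta_i(a)=a\,\theta_i(1)$, and $21sq_m/b_m\leq1/j_m$. So
Lemma~\ref{l:step} applies with $\eta=1/(14n)$ to every marker
$k\leq j_{m+1}$. This proves \eqref{eq:boot} for $m+1$.

If $\varepsilon_m\geq R/A$, then
$\varepsilon_{m+1}\leq\varepsilon_m-c_3R/2$. Otherwise
$\varepsilon_{m+1}\leq(1-c_3/2)\varepsilon_m$. The first case occurs at most
$2/(c_3R)\leq m^*/2$ times if $C_0$ is large. Hence
$\varepsilon_{m^*}\leq(1-c_3/2)^{m^*/2}$, which decays like a power of $n$.
Now use \eqref{eq:boot} with $m=m^*$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{S:12}
\subsection{The first locus becomes independent}
Write $\logit z:=\log(z/(1-z))$. For strictly positive $p$, let $x(g)$ be the
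conditional probability of allele $1$ at the first locus, given the alleles of
$g$ at all other loci. We measure the dependence between the first locus and
the rest in Hilbert's projective metric, that is, by
\[
\delta(p):=\max_g\logit x(g)-\min_g\logit x(g).
\]

\begin{proposition}[Contraction at the first locus]\label{P:first}
Let $T:=\lceil n^{0.8}\rceil$. Under the assumptions of
Proposition~\ref{P:memory},
\[
\delta(p_T)\leq\delta(p_0)-\frac{rT}2\big(1-e^{-\delta(p_0)}\big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a recursion along the lineage.} Define
\[
f(x):=\log\frac{w_1(1,1)x+w_1(1,-1)(1-x)}{w_1(-1,1)x+w_1(-1,-1)(1-x)},\qquad
\logit\varphi(z,x):=\logit z+f(x).
\]
On $[0,1]$ we have $|f|\leq s$, $|f'|\leq4s$ and $|f''|\leq4s^2$. If two
independent alleles equal $1$ with probabilities $z$ and $x$, then after
weighting by $w_1$ the first equals $1$ with probability $\varphi(z,x)$.

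Let $x_u$ be the function $x$ for $p=p_u$. We use lineages which start at time
$0$ and have anchor $2$. Put $X_u:=x_u(H_u)$, $z_0:=x_0(G_0)$ and
\begin{equation}\label{eq:z}
z_{u+1}:=(1-r)\varphi(z_u,X_u)+r\varphi(X_u,z_u).
\end{equation}
Condition on the loci $\geq2$ of all donors and on the crossovers in gaps
$\geq2$. Under $\mathbf P$, the first alleles of the donors are then
independent, and equal $1$ with probabilities $z_0,X_0,X_1,\dots$. They and the
crossovers in gap $1$ enter the weight only through the factors $w_1$. By
induction, $z_u$ is the conditional probability of $G_u(1)=1$ under
$\Q_{0,u}$. Therefore
\begin{equation}\label{eq:xz}
p_u^F(x_u)=\Q^F_{0,u}[z_u]\qquad\text{if $F$ does not depend on locus }1.
\end{equation}
In particular, $x_u(g)=\Q^{F_g}_{0,u}[z_u]$, where $F_g$ is the indicator of
agreement with $g$ at all loci $\geq2$.

\emph{Step 2: envelopes.} Let $\alpha_0:=\min x_0$ and $\beta_0:=\max x_0$.
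Denote by $f_u^-$ and $f_u^+$ the minimum and maximum of $f$ on
$[\alpha_u,\beta_u]$, and set
\[
\logit\alpha_{u+1}:=\logit\alpha_u+f_u^-,\qquad
\logit\beta_{u+1}:=\logit\beta_u+f_u^+ .
\]
By induction, \eqref{eq:z} and \eqref{eq:xz} show that $z_u$ and $x_u$ take
values in $[\alpha_u,\beta_u]$. This settles the case $\delta(p_0)=0$, so let
$\delta(p_0)>0$. Put
\[
\Delta_u:=\beta_u-\alpha_u,\qquad
\delta_u:=\logit\beta_u-\logit\alpha_u,\qquad
\rho_u:=1-e^{-\delta_u}=\frac{\Delta_u}{\beta_u(1-\alpha_u)},
\]
and $\rho:=\rho_0$. Since $\Delta_u\leq\rho_u$ and
$\delta_{u+1}-\delta_u=f_u^+-f_u^-\leq4s\Delta_u$, we have
$\rho_u\leq\rho_{u+1}\leq(1+4s)\rho_u$. Thus, for $u\leq T$,
\begin{equation}\label{eq:rho}
\rho\leq\rho_u,\qquad\Delta_u\leq2\rho,\qquad f_u^+-f_u^-\leq8s\rho .
\end{equation}

\emph{Step 3: the partners are typical.} We claim that, uniformly in $F$,
\begin{equation}\label{eq:typ}
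\sum_{u<T}\frac{|\Q^F_{0,T}[X_u]-p_u(x_u)|}{\Delta_u}
=O\big(T(\log n)^{-2}\big).
\end{equation}
Consider the maps $z\mapsto\logit^{-1}(\logit z+a)$ for
$a\in[f_u^-,f_u^+]$. They have derivative $1+O(s)$, and any two of them differ
by at most $s\Delta_u$. It follows that $\Delta_{u+1}=(1+O(s))\Delta_u$ and
$z_{u+1}-\alpha_{u+1}=z_u-\alpha_u+O(s+r)\Delta_u$. Hence
\[
\frac{z_u-\alpha_u}{\Delta_u}
=\frac{x_0(G_0)-\alpha_0}{\Delta_0}+O(T/n),\qquad u\leq T.
\]
The first term on the right is a $[0,1]$-valued function of the mark for
$k=2$. By \eqref{eq:xz} and Proposition~\ref{P:memory},
\begin{equation}\label{eq:typ2}
|p_u^{F'}(x_u)-p_u(x_u)|=O\big(\Delta_u(\log n)^{-2}\big),
\qquad n^{0.7}\leq u\leq T,
\end{equation}
for all $F'\in\mathcal F_0$ which do not depend on locus $1$. A general
$F'\in\mathcal F_0$ agrees up to a factor $e^{\pm1/j_0}$ with
$F'(1,g(2),\dots,g(n))$, which also lies in $\mathcal F_0$. So
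\eqref{eq:typ2} holds on all of $\mathcal F_0$. Now
$\Q^F_{0,T}[X_u]=\Q^F_{0,T}[p_u^{F_{H_u}}(x_u)]$ by Lemma~\ref{l:dual}. The
generations $u<n^{0.7}$ and those excluded in Lemma~\ref{l:mild} contribute
$O(n^{0.7})$ to the sum in \eqref{eq:typ}. For the others we use
\eqref{eq:typ2}, and \eqref{eq:typ} follows.

\emph{Step 4: distance from the envelopes.} For $z\in[\alpha_u,\beta_u]$, let
\[
e_u(z):=1-\exp(\logit z-\logit\beta_u)=\frac{\beta_u-z}{\beta_u(1-z)}.
\]
This function is concave, and
$\rho(\beta_u-z)/\Delta_u\leq e_u(z)\leq\logit\beta_u-\logit z$. For
$x\in[\alpha_u,\beta_u]$ and $\mu:=f_u^+-f(x)\in[0,2s]$,
\[
e_{u+1}(\varphi(z,x))=1-e^{-\mu}+e^{-\mu}e_u(z)\geq e^{-2s}(e_u(z)+\mu).
\]
Together with \eqref{eq:z} and concavity, this gives
\[
e_{u+1}(z_{u+1})\geq(1-r)e^{-2s}
\Big(e_u(z_u)+f_u^+-f(X_u)+r\rho\frac{\beta_u-X_u}{\Delta_u}\Big).
\]
Put $\omega:=((1-r)e^{-2s})^T=1-O(n^{-0.2})$ and $\Q^g:=\Q^{F_g}_{0,T}$. We
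iterate the last inequality and apply Jensen's inequality to
$x_T(g)=\Q^g[z_T]$. This yields
\[
\logit\beta_T-\logit x_T(g)\geq\omega\sum_{u<T}
\Q^g\Big[f_u^+-f(X_u)+r\rho\frac{\beta_u-X_u}{\Delta_u}\Big].
\]
Exchanging the names of the two alleles at locus $1$, we get for any $g'$
\[
\logit x_T(g')-\logit\alpha_T\geq\omega\sum_{u<T}
\Q^{g'}\Big[f(X_u)-f_u^-+r\rho\frac{X_u-\alpha_u}{\Delta_u}\Big].
\]
Let $g$ maximize and $g'$ minimize $x_T$, and add the two inequalities. Since
$\delta_T=\delta(p_0)+\sum_{u<T}(f_u^+-f_u^-)$, we obtain
\begin{align*}
\delta(p_T)\leq\delta(p_0)&-\omega rT\rho+(1-\omega)\sum_{u<T}(f_u^+-f_u^-)\\
&+\sum_{u<T}\Big|(\Q^g-\Q^{g'})\Big[f(X_u)+\frac{r\rho X_u}{\Delta_u}\Big]\Big|.
\end{align*}
On $[\alpha_u,\beta_u]$, the function $f$ is within $O(s^2\Delta_u^2)$ of an
affine function with slope at most $4s$ in absolute value. By \eqref{eq:rho}
and \eqref{eq:typ}, we conclude that
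\[
\delta(p_T)\leq\delta(p_0)-\frac{T\rho}n\Big(R-O\big((\log n)^{-2}\big)\Big).
\]
As $R\geq1/\log n$, this proves the proposition.
\end{proof}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}\label{ss:end}
We fix $n$, and $o(1)$ now refers to $t\to\infty$. We will use the following
fact twice. If $a_m\geq0$ and $a_{m+1}\leq a_m-\psi(a_m)+o(1)$, where $\psi$ is
strictly increasing with $\psi(0)=0$, then $a_m\to0$. Indeed, for each
$\varepsilon>0$ the sequence eventually drops by $\psi(\varepsilon)/2$ whenever
it exceeds $\varepsilon$, and it eventually cannot jump from below
$\varepsilon$ to above $2\varepsilon$.

A locus with only one allele present contributes a constant factor to $w$.
Replacing it by a polymorphic locus with $w_i=1$ does not affect the other
loci. So we may assume that the population is polymorphic and, by
Remark~\ref{rem:basic}, that $p_0$ is strictly positive.

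Let $p_t^{(k)}$ be the marginal of $p_t$ on the loci $k,\dots,n$. We show by
induction on $k<n$ that $\delta(p_t^{(k)})\to0$. Let $\Phi_k$ be the map
\eqref{eq:dyn} for the loci $k,\dots,n$ alone, with the same $w_i$ and $r$. The
inequality of Proposition~\ref{P:first} also holds for $\Phi_k$. To see this,
append $k-1$ loci with $w_i=1$ on the right, initially independent and uniform.
This restores the number $n$ of loci and preserves both symmetry and the
initial value of $\delta$. Removing these loci at time $T$ cannot increase
$\delta$.

Suppose that $\delta(p_t^{(i)})\to0$ for all $i<k$. Write the conditional law
of the first $k-1$ alleles, given the others, as a product of one-locus
conditional probabilities. It equals $e^{o(1)}\prod_{i<k}p_{t,i}(g(i))$,
uniformly in $g$. Summing out these loci in \eqref{eq:dyn} gives
$p_{t+1}^{(k)}=e^{o(1)}\Phi_k(p_t^{(k)})$ in every coordinate. Since $\Phi_k$
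is a ratio of quadratic forms with non-negative coefficients, iteration gives
$p_{t+T}^{(k)}=e^{o(1)}\Phi_k^T(p_t^{(k)})$. Hence
\[
\delta(p_{t+T}^{(k)})\leq\delta(p_t^{(k)})
-\frac{rT}2\Big(1-e^{-\delta(p_t^{(k)})}\Big)+o(1).
\]
Applying the fact above along each residue class modulo $T$ completes the
induction. It follows that $p_t(g)=e^{o(1)}\prod_ip_{t,i}(g(i))$, which is
assertion~1.

For assertion~2, let $y_t:=p_{t,i}(1)$. By the last formula and
\eqref{eq:dyn},
\[
\logit y_{t+1}=\logit y_t+f(y_t)+o(1),\qquad
f(y)=\log\frac{e^{-s}y+1-y}{y+e^{-s}(1-y)}.
\]
As a function of $\logit y$, the increment $f(y)$ is odd and strictly
decreasing, with slope at least $-s>-1$. So the fact above applies to
$|\logit y_t|$, and $y_t\to1/2$. \qed

\section{Proof of Theorem~\ref{T3}}\label{S:3}
In this section we consider the Franklin--Lewontin model. The constants
$C,C_1$ and those in $O(\cdot)$ depend only on $S$, and $C$ may change from
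line to line. We may assume that $\varepsilon\leq1/6$, and that $\varepsilon$
and $R$ are as small as we like in terms of $S$. Call time $u$ \emph{ordered}
if $p_u(\one),p_u(-\one)\geq\frac12-\varepsilon$.

A haplotype has a \emph{junction} at gap $j$ if $g(j)\neq g(j+1)$. Counting
junctions goes back to \citet{Fisher}. The competition between selection
against a foreign block and its shortening by crossovers is familiar from the
theory of hybrid zones; see \citet{Barton}.

\subsection{The lifetime of a junction}
Let $W_u(g):=\sum_hp_u(h)w(g,h)$ and $\gamma:=(1-e^{-S/2})^2/4$. If $u$ is
ordered and $g$ has Hamming distance $d\leq n/2$ from a pure haplotype
$\sigma\one$, then
\begin{equation}\label{eq:cost}
W_u(g)\leq e^{-2\gamma d/n}\,W_u(\sigma\one).
\end{equation}
Indeed, let $p^*$ put mass $\frac12$ on each pure haplotype. If $p_u=p^*$, then
\[
W_u(g)-W_u(\sigma\one)=-\tfrac12(1-e^{-sd})(1-e^{sd-S})\leq-4\gamma d/n .
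\]
For a general ordered time we have $\sum_h|p_u(h)-p^*(h)|\leq4\varepsilon$, so
this difference changes by at most $4\varepsilon sd\leq2\gamma d/n$. Since
$W_u\leq1$, we obtain \eqref{eq:cost}.

Fix a gap $j$ and $1\leq\ell\leq\min(j,n-j)$, and use locus $j$ as the anchor.
Let $\mathcal J_\ell$ be the set of haplotypes which are constant on the loci
$j-\ell+1,\dots,j$ and take the opposite value on the loci
$j+1,\dots,j+\ell$. Let $I_{u,t}$ be the event that the generations
$u,\dots,t-1$ have no crossover at distance less than $\ell$ from gap $j$. Put
\[
K_\ell(u,t):=\max_{g\in\mathcal J_\ell}\E[M_{u,t}1_{I_{u,t}}\mid G_u=g].
\]

\begin{lemma}[Lifetime of a junction]\label{l:life}
If all times before $t$ are ordered, then
$\sum_{u=0}^tK_\ell(u,t)\leq Cn/\ell$.
\end{lemma}

\begin{proof}
Let $G_u=g\in\mathcal J_\ell$, and let $\sigma\one$ be a pure haplotype at
distance at most $n/2$ from $g$. Let $G^*$ be the lineage started in
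$G_u^*=\sigma\one$, with the same partners and crossovers as $G$, and let $M^*$
be its weight. The Hamming distance $d_v$ between $G_v$ and $G_v^*$ is
non-increasing in $v$, and $d_v\geq\ell$ on $I_{u,v}$.

Call generation $v$ \emph{quiet} if $G_v^*$ is pure and $\xi_v=\emptyset$. The
allele at the anchor never changes, so in this case $G_v^*=\sigma\one$. Fix an
integer $m\geq1+S/\gamma$. Let $Y_v:=-1$ if $v$ is quiet and $Y_v:=m$
otherwise, and put
\[
\tau:=\inf\{v>u:\ Y_u+\dots+Y_{v-1}\geq0\}.
\]

Condition on $\xi$ and on the partners of all generations with a crossover.
This determines $G$, $G^*$ and $\tau$. Integrating out the other partners
replaces $w(\cdot,H_v)$ by $W_v(\cdot)$ in their generations. After this
integration, the factor of generation $v$ in $M$ is at most
$\exp(\gamma(Y_v-1)d_v/n)$ times the corresponding factor in $M^*$. For quiet
$v$ this is \eqref{eq:cost}, and otherwise the ratio is at most $e^{sd_v}$. Up
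to time $\tau$ the partial sums of $Y$ are at most $m$. As $d$ is
non-increasing, summation by parts gives $\sum_{a=u}^{v-1}Y_ad_a\leq mn$ for
$v\leq\tau$. With $C_1:=e^{\gamma m}$, the ratio of the integrated weights up
to time $v\leq\min(\tau,t)$ is therefore at most
$C_1e^{-\gamma\ell(v-u)/n}$ on $I_{u,v}$.

By Lemma~\ref{l:dual}, $\E[M^*_{u,t}]\leq1/p_u(\sigma\one)\leq3$ for $u<t$. We
split according to the value of $\tau$ and use the Markov property. Since
$G_v\in\mathcal J_\ell$ on $I_{u,v}$, we get
\begin{equation}\label{eq:renew}
K_\ell(u,t)\leq3C_1e^{-\gamma\ell(t-u)/n}
+C_1\sum_{v=u+1}^t\kappa(u,v)K_\ell(v,t),
\end{equation}
where
$\kappa(u,v):=\sum_{\sigma=\pm1}\E[M^*_{u,v}1_{\{\tau=v\}}\mid
G_u^*=\sigma\one]$.

We bound $\sum_u\kappa(u,v)$ by reversing time, as in the duality lemma for
ladder epochs \citep[Section~XII.2]{Feller}. Under $\Q_{0,v}$, define $Y$ as
above from the lineage $G$ itself, and put $Z_u:=Y_u+\dots+Y_{v-1}$. Call
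$u<v$ a \emph{ladder time} if $0\leq Z_u\leq m$ and $Z_u<Z_a$ for all $u<a<v$.
If $\tau$, started at $u$, equals $v$, then $u$ is a ladder time. By
Lemma~\ref{l:dual} and $p_u(\pm\one)\geq1/3$,
\[
\kappa(u,v)\leq3\,\Q_{0,v}(u\text{ is a ladder time}).
\]
Different ladder times have different integer values of $Z$, so there are at
most $m+1$ of them. There is none if $Y_{v-1}=-1$. Finally, the law of
$(G_{v-1},H_{v-1},\xi_{v-1})$ under $\Q_{0,v}$ has density at most $e^S$ with
respect to the law under which they are independent, with
$G_{v-1},H_{v-1}\sim p_{v-1}$. Hence
\[
\sum_{u<v}\kappa(u,v)\leq3(m+1)e^S(2\varepsilon+R)\leq\frac1{2C_1}.
\]
Summing \eqref{eq:renew} over $u$ gives
$\sum_uK_\ell(u,t)\leq6C_1\sum_{a\geq0}e^{-\gamma\ell a/n}\leq Cn/\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
Let $J_j(u)$ be the probability of a junction at gap $j$ under $p_u$, and put
$J_0(u):=J_n(u):=1$. Assume that all times before $t$ are ordered. Write
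\[
J_j^*:=\max_{u\leq t}J_j(u),\qquad J^*:=\sum_{j=1}^{n-1}J_j^* .
\]

\emph{Step 1: counting junctions.} Fix a gap $j$ and the anchor $j$. If $g$ has
a junction at $j$, let $\ell(g)$ be the length of the shorter of the two
maximal runs of equal alleles which meet there. Otherwise let $\ell(g):=0$.
Define $\Lambda_0:=\ell(G_0)$ and
\[
\Lambda_{v+1}:=\begin{cases}\ell(G_{v+1}),&j\in\xi_v,\\
\min(\Lambda_v,\operatorname{dist}(j,\xi_v)),&j\notin\xi_v,\end{cases}
\]
with $\operatorname{dist}(j,\emptyset)=\infty$. Then $G_v$ has a junction at
$j$ if and only if $\Lambda_v\geq1$, and in that case
$G_v\in\mathcal J_{\Lambda_v}$.

Let $t'\leq t$ and suppose that $\Lambda_{t'}=\ell\geq1$. Take the smallest $u$
such that $\Lambda_u=\ell$ and $I_{u,t'}$ holds. If $u>0$, one of two things
happened in generation $u-1$:
\begin{enumerate}
\item $G_{u-1}$ has a junction at $j$, and $\xi_{u-1}$ contains $j-\ell$ or
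$j+\ell$.
\item $\xi_{u-1}$ contains $j$, and $\ell(G_u)=\ell$. Then one of $j\pm\ell$ is
equal to $0$ or $n$, or lies in $\xi_{u-1}$, or is a junction of $G_{u-1}$ or
$H_{u-1}$.
\end{enumerate}
Under $\Q_{0,u}$, these events have total probability at most
$2e^Sr(J_j^*+J_{j-\ell}^*+J_{j+\ell}^*+r)$. The Markov property at time $u$ and
Lemma~\ref{l:life} now give
\[
J_j(t')\leq J_j(0)\max_\ell K_\ell(0,t')
+CR\sum_{\ell=1}^{\min(j,n-j)}
\frac{J_j^*+J_{j-\ell}^*+J_{j+\ell}^*+r}\ell .
\]
We bound $K_\ell(0,t')$ by $Cn$, maximize over $t'$ and sum over $j$. The
result is
\begin{equation}\label{eq:J}
J^*\leq Cn\sum_{j=1}^{n-1}J_j(0)+CR\log n\,(1+J^*).
\end{equation}

\emph{Step 2: persistence.} Under the assumptions of assertion~1, we have
$\sum_{j=1}^{n-1}J_j(0)\leq2c_0/n$. For small $c_0$, \eqref{eq:J} gives
$J^*\leq Cc_0$. So the haplotypes which are not pure have total frequency at
most $Cc_0$ at all times $u\leq t$.

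It remains to control $b_u:=p_u(\one)-p_u(-\one)$. Ignoring crossovers and
non-pure haplotypes in \eqref{eq:dyn} causes an error $O(c_0)$, so for $u<t$,
\[
b_{u+1}=\frac{e^{-S}\,b_u}{e^{-S}+\frac12(1-e^{-S})(1-b_u^2)}+O(c_0).
\]
Since $|b_u|\leq2\varepsilon\leq1/3$, the factor multiplying $b_u$ is bounded
away from $1$ in terms of $S$. As $|b_0|\leq c_0$, we get $|b_t|\leq Cc_0$.
Hence $p_t(\pm\one)\geq\frac12-Cc_0\geq\frac12-\varepsilon$ for small $c_0$.
Thus $t$ is ordered as well, and assertion~1 follows by induction.

\emph{Step 3: equilibria.} Let $\Sigma$ be the compact convex set of
distributions with $p(g)=p(-g)$, and let
$\mathcal U:=\{p\in\Sigma:p(\one)>\frac12-\varepsilon\}$. Suppose that
$p\in\overline{\mathcal U}$ is a fixed point of $\Phi$. For the constant
population $p_t=p$, the quantity $K_\ell(u,t)$ depends only on $t-u$. By
Lemma~\ref{l:life} it is summable, so $K_\ell(0,t')\to0$ as $t'\to\infty$.
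Therefore \eqref{eq:J} holds without its first term, and $J^*\leq Cc_0$. For
small $c_0$ this shows that $\Phi$ has no fixed point on the boundary of
$\mathcal U$ in $\Sigma$, for any $R\in[0,c_0/\log n]$.

We use the fixed point index of maps $\overline{\mathcal U}\to\Sigma$; see
\citet{GD}. It is invariant under homotopies without fixed points on the
boundary, it equals $1$ for a constant map with value in $\mathcal U$, and it
vanishes if there is no fixed point. So the index of $\Phi$ is the same for all
$R\in[0,c_0/\log n]$. For $R=0$, symmetry and \eqref{eq:cost} give
$\Phi(p)(\one)\geq p(\one)$ on $\overline{\mathcal U}$. Hence
$(1-a)\Phi+ap^*$ maps $\overline{\mathcal U}$ into $\mathcal U$ for
$0<a\leq1$, and the index is $1$. This proves assertion~2. \qed

\end{document}
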